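# Boundary-corrected splitting of arbitrary order for semilinear parabolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoli and Vilmart proved that a boundary correction computed from the reaction flow restores order two, in $L^p$, for Strang splitting applied to semilinear parabolic problems. We show that every splitting method of classical order $k$ whose diffusion steps have positive real part admits such a correction, and that the corrected method converges with order $k$ in the maximum norm. The result covers nonlinear reactions, all space dimensions, and time-dependent Dirichlet or oblique boundary conditions. The correction uses no evaluation of the nonlinearity or its derivatives and, after a start-up of fixed length, no additional flow.

## 1. Introduction

We consider

$$
\partial_tu=Du+f(u)\ \text{ in }\Omega,\qquad Bu=b(t)\ \text{ on }\partial\Omega,\qquad u(0)=u_0, \tag{1}
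$$

where $D$ is a second-order elliptic operator. Splitting methods alternate between the diffusion flow and the reaction flow. The reaction flow does not preserve the boundary condition, and this reduces the order of convergence.

### Previous results

- Einkemmer and Ostermann [9, 10] restored order two for Strang splitting with a corrector built from $f$. Alonso-Mallo, Cano and Reguera [2] obtained order two by changing the boundary values of the diffusion substeps.
- Bertoli and Vilmart [5] built the corrector from the output of the reaction flow alone. Their main theorem is the bound $\|u_n-u(t_n)\|_{L^p}\le C\tau^2$, $1<p<\infty$, for their five-part Strang splitting. It is stated for oblique boundary conditions and assumes that the correctors stay bounded.
- The highest order we know to have been proved for a diffusion–reaction splitting of (1) is due to Häberli [11]. She corrects one third-order method with complex coefficients and proves the $L^2$ bound $C\tau^3(1+|\log\tau|)$ when $f=f(x)$ does not depend on $u$. For nonlinear $f$, and for order four, her evidence is numerical.
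- Splittings of arbitrary order have recently been constructed for Schrödinger equations with Dirichlet conditions, by Bernier, Häberli and Vilmart [4] (linear, one-dimensional) and by Arranz-Simón and Cano [3] (nonlinear). For parabolic problems, [3] obtains order two.

High-order boundary corrections are also known for exponential Runge–Kutta methods [7]. These evaluate $f$ and are not splitting methods.

### New results

**Theorem 1** gives the error bound $C\tau^k$ in the maximum norm, for every $k\ge2$ and for nonlinear $f$, with no logarithmic factor and no order conditions beyond the classical ones. It applies to complex compositions such as those of [6, 8, 13]. It also applies to extrapolation methods, which reach every order using only real forward substeps.

**Theorem 2** concerns the five-part method of [5] itself. It gives order two in the maximum norm, includes Dirichlet conditions, and assumes no a priori bound on the sequence of correctors.

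**Theorem 3** shows that, for Dirichlet conditions, the highest boundary trace used in Theorem 1 cannot be omitted.

We assume smooth data, a smooth solution and a pointwise nonlinearity. This is more than [5] assumes for order two. As in [5], we discretize only in time, and the constants depend on $f$.

The use of Taylor expansions to find intermediate boundary values appears in [14] and [2], and [2] also uses summation by parts. The use of traces of reaction increments comes from [5, 11]. The main new ingredient is the interpolation rule (8) below, which recovers the remaining boundary information from increments that have already been computed.

## 2. The method and the results

### 2.1 Assumptions

Let $\Omega\subset\mathbb R^d$ be a bounded domain with $C^\infty$ boundary and outer unit normal $\nu$. Let $D$ be a uniformly elliptic second-order operator with real coefficients in $C^\infty(\overline\Omega)$ and positive definite leading matrix. The boundary operator $B$ has order $\mu$ and is one of

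$$
Bv=v|_{\partial\Omega}\quad(\mu=0),\qquad\qquad Bv=(\beta\cdot\nabla v+\alpha v)|_{\partial\Omega}\quad(\mu=1),
$$

where $\alpha,\beta$ are real and smooth and $\beta\cdot\nu>0$.

We assume that (1) has a real solution $u\in C^\infty([0,T]\times\overline\Omega)$. The nonlinearity is $f(v)(x)=f(x,v(x))$, where $f(x,y)$ is smooth near the compact set $\Gamma=\{(x,u(t,x))\}$. If the splitting method has non-real coefficients, we assume that $f$ is smooth near $\Gamma$ in $\overline\Omega\times\mathbb C$ and holomorphic in $y$. The flow of $v'=f(v)$ is denoted by $\phi_z$.

Put $\tau=T/N$ and $t_n=n\tau$. The maximum norm on $\overline\Omega$ or $\partial\Omega$ is $\|\cdot\|$, and

$$
\|v\|_\tau=\|v\|+\tau^{\mu/2}\|Bv\|.
$$

Constants $C$ are independent of $n$ and of $\tau$, which is always sufficiently small.

### 2.2 Splitting methods

A *branch* consists of reaction coefficients $\theta_0,\dots,\theta_s\in\mathbb C$ and nodes $c_0=0,c_1,\dots,c_s=1$ in $\mathbb C$ such that

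$$
a_j:=c_{j+1}-c_j\quad\text{satisfies}\quad\operatorname{Re}a_j>0 .
$$

A *splitting method* is a finite family of branches with weights that sum to one. An ordinary composition method has one branch. We suppress the branch index, on which $s$ may depend, and write $\langle\cdot\rangle$ for the weighted sum over the branches.

The method has *classical order $k$* if, as formal series in noncommuting variables $X,Y$,

$$
\big\langle e^{\theta_0Y}e^{a_0X}e^{\theta_1Y}\cdots e^{a_{s-1}X}e^{\theta_sY}\big\rangle=e^{X+Y}\quad\text{modulo words of length}>k. \tag{2}
$$

These are the usual order conditions for nonstiff ordinary differential equations.

Real methods exist for every $k$. By the Baker–Campbell–Hausdorff formula, the part of $(e^{Y/m}e^{X/m})^m$ of degree at most $k$ is a polynomial in $1/m$ of degree less than $k$, whose constant term is the corresponding part of $e^{X+Y}$. Hence $\sum_{m=1}^k\omega_m(e^{Y/m}e^{X/m})^m$ satisfies (2) when $\sum_m\omega_m=1$ and $\sum_m\omega_mm^{-i}=0$ for $0<i<k$.

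### 2.3 Trace formulas

Fix $k\ge2$ and put $M=2k-2+\mu$. We use linear maps $B_l:C^\infty(\overline\Omega)\to C^\infty(\partial\Omega)$, $0\le l\le k-2$, which approximate $BD^l$. They may depend on $\tau$, they preserve real functions, and they satisfy

$$
\tau^{l+\mu/2}\|B_lv\|\le C\|v\|_\tau, \tag{3}
$$

$$
\tau^l\|B_lv-BD^lv\|\le C\tau^{k-1}\|v\|_{C^M(\overline\Omega)}. \tag{4}
$$

One may always take $B_0=B$. For every $l$, the following one-sided difference formula of width $\sqrt\tau$ satisfies (3) and (4).

Fix a finite set of points $z\in\mathbb R^d$ with $|z|\le\frac12$ that is unisolvent for polynomials of degree less than $M$. For $x\in\partial\Omega$, the points $x+\sqrt\tau\,(z-\nu(x))$ and the segments joining them to $x$ lie in $\overline\Omega$. Let $\Pi_xv$ be the polynomial interpolating $v$ at these points, and set

$$
(B_lv)(x)=(BD^l\Pi_xv)(x).
$$

By scaling, $|\nabla^i\Pi_xv(x)|$ is at most $C\tau^{-i/2}$ times the largest nodal value of $|v|$. Since $BD^l$ has order $2l+\mu<M$, this gives (3). Applying the same bound to $v$ minus its Taylor polynomial of degree $M-1$ at $x$ gives (4).

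We write

$$
\mathcal B(\sigma)=\sum_{l=0}^{k-2}\frac{(\sigma\tau)^l}{l!}B_l .
$$

### 2.4 The corrected scheme

Within step $n$ we use the scaled time $\sigma=(t-t_n)/\tau$. Let $I_j$ be the segment from $c_j$ to $c_{j+1}$. If all nodes are real, put $b_n(\sigma)=b(t_n+\sigma\tau)$. Otherwise let $b_n$ be the polynomial of degree at most $k$ interpolating this function at $\sigma=0,\frac1k,\dots,1$.

On each branch, start from $v_{n,0}=u_n$. The reaction substeps and their increments are

$$
w_{n,j}=\phi_{\theta_j\tau}(v_{n,j}),\qquad r_{n,j}=w_{n,j}-v_{n,j}\qquad(0\le j\le s). \tag{5}
$$

For $j<s$, the diffusion substep is $v_{n,j+1}=y(c_{j+1})$, where

$$
\partial_\sigma y=\tau Dy,\qquad By=b_n+\gamma_{n,j}\quad(\sigma\in I_j),\qquad y(c_j)=w_{n,j}. \tag{6}
$$

Finally, $u_{n+1}=\langle w_{n,s}\rangle$. The uncorrected method has $\gamma_{n,j}=0$. We take

$$
\gamma_{n,j}(\sigma)=P_n(\sigma)+\sum_{i=0}^j\mathcal B(\sigma-c_i)\,r_{n,i}. \tag{7}
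$$

Here $P_n$ is the polynomial in $\sigma$ of degree less than $k$, with coefficients in $C^\infty(\partial\Omega)$, defined by the $k$ conditions

$$
P_n(\ell-n)=\sum_{m=\ell}^{n-1}J_m(\ell-m),\qquad\text{where}\quad J_m(\sigma)=\Big\langle\sum_{i=0}^s\mathcal B(\sigma-c_i)\,r_{m,i}\Big\rangle . \tag{8}
$$

For $n\ge k-1$ we impose (8) for $\ell=n-k+1,\dots,n$. Only increments from earlier steps occur, so the rule is explicit.

**Start-up.** For $n\le k-2$ we impose (8) for $\ell=0,\dots,k-1$, with the convention $\sum_{m=\ell}^{n-1}=-\sum_{m=n}^{\ell-1}$ when $\ell>n$. These first $k-1$ steps are run $k$ times, each time starting from $u_0$. The first sweep uses $P_n=0$. Each later sweep computes $P_n$ from the polynomials $J_0,\dots,J_{k-2}$ of the preceding sweep. We keep the values and increments of the last sweep. The overhead is $(k-1)^2$ steps, independently of $N$.

The idea behind (7) and (8) is as follows. A smooth solution of the diffusion equation starting from $w$ has boundary values with Taylor series $\sum_l(\sigma\tau)^lBD^lw/l!$. An increment $r$ added at time $c_i$ should therefore add $\mathcal B(\sigma-c_i)r$ to the boundary data. Rule (8) requires that, when these contributions are undone back to the grid time $t_\ell$, the prescribed value $b(t_\ell)$ is recovered.

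### 2.5 Results

**Theorem 1.** *Under the assumptions of Section 2.1, take any splitting method of classical order $k\ge2$ and any trace formulas satisfying (3) and (4). For all sufficiently small $\tau$, the scheme (5)–(8), including its start-up, is well defined and*

$$
\max_{0\le n\le N}\|u_n-u(t_n)\|_{L^\infty(\Omega)}\le C\tau^k .
$$

The five-part method of [5] is

$$
u_{n+1}=\phi_{\tau/2}\Big(\phi^{D+q_n}_\tau\big(w_n-\tfrac\tau2q_n\big)-\tfrac\tau2q_n\Big),\qquad w_n=\phi_{\tau/2}(u_n). \tag{9}
$$

Here $\phi_\tau^{D+q_n}$ is the flow of $\partial_tv=Dv+q_n$, $Bv=b$, over $[t_n,t_{n+1}]$. The corrector satisfies $Bq_n=\frac2\tau h_n$, with either

$$
\text{(a)}\quad h_n=Bw_n-Bu_n\qquad\text{or}\qquad\text{(b)}\quad h_n=Bw_n-b(t_n).
$$

We take $q_n=\frac2\tau\mathcal Lh_n$, where $\mathcal L:C^\infty(\partial\Omega)\to C^\infty(\overline\Omega)$ is a fixed real linear map with $B\mathcal Lh=h$ and $\|D\mathcal Lh\|\le C\|h\|$. Examples are the $D$-harmonic extension, when it exists, and the extension $G_\lambda$ of Section 3, which always exists.

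**Theorem 2.** *Under the assumptions of Section 2.1, method (9) with either (a) or (b) is well defined for small $\tau$ and satisfies*

$$
\max_{0\le n\le N}\|u_n-u(t_n)\|_{L^\infty(\Omega)}\le C\tau^2 .
$$

**Theorem 3.** *Take any splitting method of classical order $k\ge2$, and let $0\le m\le k-2$. Let $\Omega=(0,\pi)$ and $D=\partial_x^2$, with homogeneous Dirichlet conditions. There are a polynomial source $f=f(x)$, a smooth solution $u$ and a constant $c>0$ such that every reaction increment $r$ satisfies $BD^lr=0$ for $l<m$, while the uncorrected method satisfies*

$$
\|u_1-u(\tau)\|\ge c\,\tau^{m+1}\qquad\text{for all small }\tau .
$$

Taking $m=k-2$ shows that no correction depending linearly on the traces $BD^lr$ with $l<k-2$ can achieve the bound of Theorem 1. Taking $m=0$ shows that every uncorrected method has, in general, order at most one in the maximum norm.

## 3. Linear estimates

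Let $A$ be the realization of $D$ under the condition $Bv=0$. We use the following generation theorem. If an elliptic boundary problem with smooth, possibly complex, coefficients satisfies Agmon's ellipticity and complementing conditions on the rays $|\arg\lambda|\le\pi/2$, then its realization generates an analytic semigroup in $L^p$, $1<p<\infty$, and in the maximum norm (Agmon [1], Stewart [16]; see also [15, Chapter 3]). We do not need strong continuity at zero in the maximum norm.

The theorem applies to $e^{i\vartheta}D$ for every $|\vartheta|<\pi/2$. Ellipticity is clear. To check the complementing condition, freeze the coefficients and make a real linear change of variables, so that the principal part is $\Delta$ on $\{x_d>0\}$. For $\lambda\notin(-\infty,0)$ and $(\lambda,\xi)\ne0$, the decaying solution of $\lambda v=\Delta v$ with tangential frequency $\xi$ is $e^{i\xi\cdot x'-\kappa x_d}$, where $\kappa^2=\lambda+|\xi|^2$ and $\operatorname{Re}\kappa>0$. The boundary symbol is $1$ or $i\beta'\cdot\xi-\beta_d\kappa$. It does not vanish, because $\beta$ is real and $\beta_d\ne0$.

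Fix a sector $|\arg\sigma|\le\vartheta<\pi/2$ containing all the $a_j$. Put $S(\sigma)=e^{\sigma\tau A}$, with $S(0)=I$. For nonzero $\sigma$ in this sector with $|\sigma|\tau\le T+1$, and for $v\in C(\overline\Omega)$, we thus have

$$
\|S^{(i)}(\sigma)v\|\le C|\sigma|^{-i}\|v\|\quad(i=0,1,2),\qquad BS(\sigma)v=0. \tag{10}
$$

In particular, $S(\sigma)$ is uniformly bounded in the norm $\|\cdot\|_\tau$.

For real $\lambda\ge\lambda_0$, with $\lambda_0$ large, let $G_\lambda g$ be the solution $w$ of $(\lambda-D)w=0$, $Bw=g$. Then

$$
\|G_\lambda g\|\le C\lambda^{-\mu/2}\|g\|. \tag{11}
$$

It suffices to prove this for real $g$. For $\mu=0$ it is the maximum principle. For $\mu=1$, let $\varrho\ge0$ be smooth on $\overline\Omega$ and equal to the distance to $\partial\Omega$ near the boundary. Put $\chi=e^{-\kappa\sqrt\lambda\varrho}$. For small fixed $\kappa>0$ and large $\lambda$, we have $(\lambda-D)\chi>0$ and $B\chi\ge c\sqrt\lambda$.

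Suppose that $m=\max(w/\chi)>0$. Then $w-m\chi$ has maximum zero. This maximum is not attained in the interior, since $(\lambda-D)(w-m\chi)<0$. At a boundary maximum we have $B(w-m\chi)\ge0$, so $m\le\|g\|/(c\sqrt\lambda)$. The same argument for $-w$ proves (11).

As in [5], problem (6) is understood through variation of constants, so its initial and boundary data need not be compatible. For smooth data, parabolic smoothing and elliptic regularity give $y(c_{j+1})\in C^\infty(\overline\Omega)$. With initial value $w$ and boundary data $g$,

$$
y(c_{j+1})=S(a_j)w+K_jg,\qquad BK_jg=g(c_{j+1}).
$$

Subtracting the lifting $G_\lambda g$ from $y$ shows that, for any $\lambda\ge\lambda_0$,

$$
K_jg=G_\lambda g(c_{j+1})-S(a_j)G_\lambda g(c_j)+\int_{I_j}S(c_{j+1}-\sigma)\,G_\lambda(\tau\lambda g-g')(\sigma)\,d\sigma. \tag{12}
$$

For boundary data on $I_j$, and for sequences $(g_n)_{0\le n<N}$ of such data, define

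$$
|g|=\max_{\sigma\in I_j}\big(\|g(\sigma)\|+\|g'(\sigma)\|\big),\qquad [g]=\max_n|g_n|+\sum_n|g_{n+1}-g_n| .
$$

On polynomials in $\sigma$ of bounded degree, $|\cdot|$ is equivalent to the largest maximum norm of a coefficient, whichever segment is used.

**Lemma 4.** *For $n\le N$,*

$$
\|K_jg\|_\tau\le C\tau^{\mu/2}|g|, \tag{13}
$$

$$
\Big\|\sum_{m=0}^{n-1}S(n-m-c_{j+1})K_jg_m\Big\|_\tau\le C[g]. \tag{14}
$$

*Proof.* Estimate (13) follows from (10)–(12) with $\lambda=1/\tau$.

By (10) and Taylor's formula, $\|S(i+1)-S(i)-S'(i)\|\le Ci^{-2}$ for $i\ge1$. Summing over $i$ gives $\|\sum_{i=1}^nS'(i)\|\le C$. Since $S(i)(I-S(z))=-\int_0^zS(\sigma)S'(i)\,d\sigma$ for $i\ge1$, we obtain

$$
\Big\|\sum_{i=0}^nS(i)\big(I-S(z)\big)\Big\|\le C\qquad\text{for }z\text{ on the segment }[0,a_j]. \tag{15}
$$

Now take $\lambda=\lambda_0$ and $G=G_{\lambda_0}$, and rewrite (12) as

$$
K_jg=(I-S(a_j))Gg(c_j)+\int_{I_j}\big(I-S(c_{j+1}-\sigma)\big)Gg'(\sigma)\,d\sigma+\tau\lambda_0\int_{I_j}S(c_{j+1}-\sigma)Gg(\sigma)\,d\sigma .
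$$

By (15) and $n\tau\le T$, the operators $\Sigma_n=\sum_{i=0}^nS(i)K_j$ satisfy

$$
\|\Sigma_ng\|\le C|g|. \tag{16}
$$

Summation by parts gives

$$
\sum_{m=0}^{n-1}S(n-1-m)K_jg_m=\Sigma_{n-1}g_0+\sum_{m=1}^{n-1}\Sigma_{n-1-m}(g_m-g_{m-1}).
$$

Applying $S(1-c_{j+1})$ proves (14) in the maximum norm. Finally, $B$ applied to the sum in (14) gives $0$ if $j<s-1$, and $g_{n-1}(1)$ if $j=s-1$. ∎

We call a sequence *negligible* if $[g]\le C\tau^k$. This holds whenever $|g_n|\le C\tau^k$ and $|g_{n+1}-g_n|\le C\tau^{k+1}$. The property is preserved by fixed linear combinations, by fixed shifts of the index, and by changing a bounded number of terms by $O(\tau^k)$.

## 4. Consistency

We compare the numerical stages with smooth reference stages on which no boundary condition is imposed. Define the differential operator

$$
E(\sigma)=\sum_{l=0}^k\frac{(\sigma\tau D)^l}{l!}.
$$

For $t\in[0,T]$, define on each branch

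$$
V_0(t)=u(t),\qquad W_j=\phi_{\theta_j\tau}(V_j),\qquad R_j=W_j-V_j,\qquad V_{j+1}=E(a_j)W_j .
$$

For small $\tau_0$, these are smooth functions of $(\tau,t,x)\in[0,\tau_0]\times[0,T]\times\overline\Omega$. At $\tau=0$ we have $V_j=W_j=u$.

In this section, an $O$-term on $\overline\Omega$ is meant in every $C^m(\overline\Omega)$ norm, uniformly in time and for bounded $\sigma$. An $O$-term on the boundary is meant in $|\cdot|$, or in $\|\cdot\|$ if $\sigma$ is fixed. Thus

$$
V_j(t)=u(t)+O(\tau),\qquad R_j(t)=O(\tau),\qquad R_j(t_{n+1})-R_j(t_n)=O(\tau^2). \tag{17}
$$

**Lemma 5.** $\langle W_s(t_n)\rangle=u(t_{n+1})+O(\tau^{k+1})$.

*Proof.* We use the Lie derivative argument of [12, Section III.5]. Consider expressions

$$
H[v](x)=h\big(x,v(x),\nabla v(x),\dots,\nabla^mv(x)\big),
$$

where $m$ is arbitrary, $(x,v(x))$ is near $\Gamma$, and $h$ is smooth. In the complex case, $h$ is also holomorphic in all arguments but $x$. The formulas

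$$
(XH)[v]=H'[v]Dv,\qquad (YH)[v]=H'[v]f(v)
$$

define linear operators on this class. Since $\partial_\sigma E(\sigma)-\tau DE(\sigma)=-\tau^{k+1}\sigma^kD^{k+1}/k!$, the chain rule gives

$$
\partial_\sigma H[\phi_{\sigma\tau}(V_j)]=\tau(YH)[\phi_{\sigma\tau}(V_j)],\qquad
\partial_\sigma H[E(\sigma)W_j]=\tau(XH)[E(\sigma)W_j]+O(\tau^{k+1}).
$$

Integrating these identities repeatedly yields

$$
H[W_j]=(e^{\theta_j\tau Y}H)[V_j]+O(\tau^{k+1}),\qquad H[V_{j+1}]=(e^{a_j\tau X}H)[W_j]+O(\tau^{k+1}),
$$

where all series are truncated after degree $k$ in $\tau$. Applying these from the last stage back to the first, we find

$$
H[W_s(t_n)]=\big(e^{\theta_0\tau Y}e^{a_0\tau X}\cdots e^{\theta_s\tau Y}H\big)[u(t_n)]+O(\tau^{k+1}).
$$

By (1), $\partial_tH[u]=((X+Y)H)[u]$, so $H[u(t_{n+1})]=(e^{\tau(X+Y)}H)[u(t_n)]+O(\tau^{k+1})$. Now use (2) with $H[v]=v$. ∎

Let $\hat J_m$, $\hat P_n$ and $\hat\gamma_{n,j}$ be defined by (7) and (8) with $R_i(t_m)$ in place of $r_{m,i}$. For $n\le k-2$ we use the start-up nodes $\ell=0,\dots,k-1$. Define

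$$
Q_n(\sigma)=\sum_{l=0}^{k-1}\frac{(\sigma\tau)^l}{l!}B(D^l-\partial_t^l)u(t_n),
$$

and define the boundary defect

$$
\delta_{n,j}(\sigma)=b_n(\sigma)+\hat\gamma_{n,j}(\sigma)-BE(\sigma-c_j)W_j(t_n).
$$

**Lemma 6.**

1. *The sequence $(\hat P_n-Q_n)_n$ is negligible.*
2. *Each sequence $(\delta_{n,j})_n$ is negligible. This remains true if $\hat P_n$ is replaced in $\hat\gamma_{n,j}$ by any other polynomials with property 1.*

*Proof.* On smooth functions, $E(\sigma)E(\sigma')=E(\sigma+\sigma')+O(\tau^{k+1})$. Induction on $j$ therefore gives

$$
E(\sigma-c_j)W_j(t_n)=E(\sigma)u(t_n)+\sum_{i=0}^jE(\sigma-c_i)R_i(t_n)+O(\tau^{k+1}). \tag{18}
$$

Introduce the polynomials

$$
F_n(\sigma)=BE(\sigma)u(t_n),\qquad Z_n(\sigma)=\frac{(\sigma\tau)^k}{k!}B(D^k-\partial_t^k)u(t_n),
$$

$$
\Theta_{n,i}(\sigma)=\big(\mathcal B(\sigma-c_i)-BE(\sigma-c_i)\big)R_i(t_n).
$$

The sequence $(Z_n)$ is negligible because $u$ is smooth. By (4), the coefficients of the polynomial $(\mathcal B(\sigma)-BE(\sigma))v$ are bounded by $C\tau^{k-1}\|v\|_{C^{2k+1}}$. By linearity and (17), each sequence $(\Theta_{n,i})_n$ is therefore negligible.

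*Part 1.* Take $j=s$ in (18), sum over the branches, use Lemma 5, and apply $B$. This gives

$$
\hat J_m(\sigma)=F_{m+1}(\sigma-1)-F_m(\sigma)+\Big\langle\sum_i\Theta_{m,i}(\sigma)\Big\rangle+O(\tau^{k+1}).
$$

Set $\sigma=\ell-m$ and sum over $m$ as in (8). The terms in $F$ telescope, also when $\ell>n$, to

$$
F_n(\ell-n)-F_\ell(0)=F_n(\ell-n)-b(t_\ell)=(Q_n+Z_n)(\ell-n)+O(\tau^{k+1}).
$$

The last equality is Taylor's formula for $b=Bu$ at $t_n$. Hence, at each of the $k$ interpolation nodes,

$$
(\hat P_n-Q_n)(\ell-n)=Z_n(\ell-n)+\sum_{m=\ell}^{n-1}\Big\langle\sum_i\Theta_{m,i}(\ell-m)\Big\rangle+O(\tau^{k+1}).
$$

For $n\ge k-1$, the nodes $\ell-n$ are the fixed numbers $0,-1,\dots,1-k$. At each of them, the right side is a fixed linear combination of shifts of negligible sequences. For the remaining $k-1$ values of $n$, the right side is $O(\tau^k)$. Since $\hat P_n-Q_n$ has degree less than $k$, Lagrange's interpolation formula proves part 1.

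*Part 2.* Both choices of $b_n$ differ by $O(\tau^{k+1})$ from the Taylor polynomial of degree $k$ of $b(t_n+\sigma\tau)$. Thus $F_n-b_n=Q_n+Z_n+O(\tau^{k+1})$ on $I_j$. By (7) and (18),

$$
\delta_{n,j}=(\hat P_n-Q_n)-Z_n+\sum_{i=0}^j\Theta_{n,i}+O(\tau^{k+1}),
$$

and every term on the right is negligible. ∎

The function $U(\sigma)=E(\sigma-c_j)W_j(t_n)$ satisfies $\partial_\sigma U=\tau DU+O(\tau^{k+1})$. Its values at the ends of $I_j$ are $W_j(t_n)$ and $V_{j+1}(t_n)$, and $BU=b_n+\hat\gamma_{n,j}-\delta_{n,j}$. Variation of constants and (10) give

$$
V_{j+1}(t_n)=S(a_j)W_j(t_n)+K_j(b_n+\hat\gamma_{n,j}-\delta_{n,j})-\zeta_{n,j},\qquad\|\zeta_{n,j}\|\le C\tau^{k+1}. \tag{19}
$$

Applying $B$ to (19) shows that $B\zeta_{n,j}=0$.

## 5. Proof of Theorem 1

### Step 1. The reaction increments

Write $\phi_z(v)(x)=v(x)+z\,\psi(z,x,v(x))$, where $\psi(z,x,y)$ is smooth for small $z$ and for $(x,y)$ near $\Gamma$. Multiply $\psi$ by a smooth cutoff in $(x,y)$ that equals one near $\Gamma$. The scheme is then globally defined, and the reference stages are unchanged for small $\tau$. From now on we use only real differentiability of $\psi$. The cutoff is removed at the end.

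Put

$$
e_n=u_n-u(t_n),\qquad e_{n,j}=v_{n,j}-V_j(t_n),\qquad\rho_{n,j}=r_{n,j}-R_j(t_n),
$$

so that $e_{n,0}=e_n$. We claim that

$$
\|\rho_{n,j}\|\le C\tau\|e_{n,j}\|,\qquad\|B\rho_{n,j}\|\le C\tau\big(\|e_{n,j}\|+\|Be_{n,j}\|\big). \tag{20}
$$

The first bound holds because $\psi$ is globally Lipschitz. It implies the second when $\mu=0$. When $\mu=1$, the chain rule gives

$$
B\big(\psi(z,\cdot,v)\big)=\psi_y\,(Bv-\alpha v)+\beta\cdot\nabla_x\psi+\alpha\psi .
$$

Subtract the same identity for $V_j(t_n)$. The second bound follows because $V_j$ and $BV_j$ are bounded, and $\psi$ and its first derivatives are bounded and Lipschitz.

In particular, $\|\rho_{n,j}\|_\tau\le C\tau\|e_{n,j}\|_\tau$.

### Step 2. An estimate for arbitrary $P_n$

In this step, the $P_n$ in (7) are arbitrary polynomials of degree less than $k$ with smooth coefficients. Put

$$
\Delta_n=\tau^{\mu/2}|P_n-\hat P_n|,\qquad\varepsilon_n=\max\|e_{n,j}\|_\tau,
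$$

where the maximum is over all stages and branches of step $n$. We prove that

$$
\varepsilon_n+\|e_{n+1}\|_\tau\le C\Big(\tau^k+\sum_{m=0}^n\Delta_m\Big). \tag{21}
$$

Subtracting (19) from the diffusion substep gives

$$
e_{n,j+1}=S(a_j)e_{n,j}+K_j\delta_{n,j}+\xi_{n,j}, \tag{22}
$$

where

$$
\xi_{n,j}=S(a_j)\rho_{n,j}+K_j(\gamma_{n,j}-\hat\gamma_{n,j})+\zeta_{n,j}.
$$

By (3) and (7),

$$
\tau^{\mu/2}|\gamma_{n,j}-\hat\gamma_{n,j}|\le C\Delta_n+C\max_{i\le j}\|\rho_{n,i}\|_\tau .
$$

Together with (13) and (20), this gives

$$
\|\xi_{n,j}\|_\tau\le C\Big(\tau\max_{i\le j}\|e_{n,i}\|_\tau+\Delta_n+\tau^{k+1}\Big).
$$

Since $|\delta_{n,j}|\le C\tau^k$, induction over the finitely many stages in (22) yields

$$
\varepsilon_n\le C\big(\|e_n\|_\tau+\Delta_n+\tau^k\big). \tag{23}
$$

By Lemma 5, $e_{n+1}=\langle e_{n,s}+\rho_{n,s}\rangle+O(\tau^{k+1})$. On each branch the $a_j$ sum to one, and the weights of the branches also sum to one. Iterating (22) therefore gives

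$$
e_{n+1}=S(1)e_n+\Big\langle\sum_{j=0}^{s-1}S(1-c_{j+1})K_j\delta_{n,j}\Big\rangle+\xi_n,\qquad
\|\xi_n\|_\tau\le C\big(\tau\varepsilon_n+\Delta_n+\tau^{k+1}\big).
$$

Solve this recursion with $e_0=0$. By Lemma 6 and (14), the defects $\delta_{m,j}$ contribute at most $C\tau^k$ in total. Hence

$$
\|e_n\|_\tau\le C\tau^k+C\sum_{m<n}(\tau\varepsilon_m+\Delta_m). \tag{24}
$$

Insert (24) into (23) and apply the discrete Gronwall lemma. This proves (21) for $\varepsilon_n$. The bound for $e_{n+1}$ then follows from (24).

### Step 3. The start-up

Rule (8) is linear in the increments. By (3), $\Delta_n$ is therefore at most $C$ times the largest $\|\cdot\|_\tau$-error of the increments from which $P_n$ is computed.

Let $\varepsilon^{(i)}$ and $\Delta^{(i)}$ be the maxima of $\varepsilon_n$ and $\Delta_n$ over $n\le k-2$ in sweep $i$. The choice $P_n=0$ corresponds to zero increments, so (17) gives $\Delta^{(1)}\le C\tau$. By (21) and (20),

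$$
\varepsilon^{(i)}\le C\big(\tau^k+\Delta^{(i)}\big),\qquad\Delta^{(i+1)}\le C\tau\,\varepsilon^{(i)}.
$$

Thus $\varepsilon^{(i)}+\Delta^{(i)}\le C\tau^i$ for $1\le i\le k$. In the sweep that is kept, $\Delta_n\le C\tau^k$ for $n\le k-2$.

### Step 4. Conclusion

For $n\ge k-1$, the same linearity and (20) give

$$
\Delta_n\le C\tau\sum_{m=n-k+1}^{n-1}\varepsilon_m .
$$

With Step 3, estimate (21) becomes

$$
\varepsilon_n+\|e_{n+1}\|_\tau\le C\tau^k+C\tau\sum_{m<n}\varepsilon_m .
$$

Gronwall's lemma gives $\varepsilon_n+\|e_{n+1}\|_\tau\le C\tau^k$ for all $n<N$.

By these bounds and (17), every stage $v_{n,j}$, in every sweep, is within $C\tau$ of $u(t_n)$ in the maximum norm. For small $\tau$ the cutoff is therefore never active, and the scheme with cutoff coincides with the original one. ∎

## 6. Proof of Theorem 2

We use the preceding notation for Strang splitting, so $k=2$, $s=1$, $\theta_0=\theta_1=\frac12$ and $B_0=B$. We again insert the cutoff of Section 5.

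**Reformulation.** Let $\tilde y(\sigma)$ be the solution of the diffusion substep in (9), in scaled time, and put $y=\tilde y+(1-2\sigma)\mathcal Lh_n$. Then $y(0)=w_n$, $u_{n+1}=\phi_{\tau/2}(y(1))$, and

$$
\partial_\sigma y=\tau Dy-\tau(1-2\sigma)D\mathcal Lh_n,\qquad By=b_n+(1-2\sigma)h_n .
$$

Since $1-2\sigma$ has mean zero, $v_{n,1}:=y(1)$ satisfies

$$
v_{n,1}=S(1)w_n+K_0\big(b_n+(1-2\sigma)h_n\big)+\tau\mathcal Mh_n, \tag{25}
$$

where

$$
\mathcal Mh=\int_0^1(1-2\sigma)\big(I-S(1-\sigma)\big)D\mathcal Lh\,d\sigma .
$$

Applying $B$ to (25) gives $B\mathcal M=0$. By (15),

$$
\Big\|\sum_{i=0}^nS(i)\mathcal Mh\Big\|\le C\|h\|. \tag{26}
$$

For the $D$-harmonic extension we have $\mathcal M=0$. Variant (a) is then exactly (5)–(7) with $P_n=-2\sigma Br_{n,0}$.

**The error in the corrector.** Put

$$
\hat h_n=BR_0(t_n),\qquad\eta_n=h_n-\hat h_n,\qquad\varepsilon_n=\max_{j=0,1}\big(\|e_{n,j}\|+\|Be_{n,j}\|\big).
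$$

We claim that

$$
\|\eta_n\|\le C\tau^2+C\tau\sum_{m\le n}\varepsilon_m. \tag{27}
$$

In variant (a), $\eta_n=B\rho_{n,0}$, and (27) follows from (20).

In variant (b), $Bv_{n,1}=b(t_{n+1})-h_n$, so $h_{n+1}=-h_n+B(r_{n,1}+r_{n+1,0})$. Hence $\eta_0=0$ and

$$
\eta_{n+1}+\eta_n=B(\rho_{n,1}+\rho_{n+1,0})+B(R_1-R_0)(t_n).
$$

Each of $R_0$ and $R_1$ equals $\frac\tau2f(u)$ plus $\tau^2$ times a smooth function of $(\tau,t,x)$. The last term is therefore negligible. Pairing consecutive terms shows that its alternating sums are $O(\tau^2)$. Solving the recursion and using (20) proves (27).

**The global error.** Take $\hat P_n=-2\sigma\hat h_n$, so that $\hat\gamma_{n,0}=(1-2\sigma)\hat h_n$. Since $Q_n=-\sigma\tau Bf(u(t_n))$, the sequence $\hat P_n-Q_n$ is negligible. Lemma 6 gives $|\delta_{n,0}|\le C\tau^2$. From (19), (25) and Lemma 5,

$$
e_{n,1}=S(1)(e_n+\rho_{n,0})+K_0g_n+\mathcal M(\tau\hat h_n)+\tau\mathcal M\eta_n+\zeta_{n,0},\qquad e_{n+1}=e_{n,1}+\rho_{n,1}+O(\tau^3),
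$$

where $g_n=\delta_{n,0}+(1-2\sigma)\eta_n$.

All times are real, so $S(i)$ and $K_0$ preserve positivity by the parabolic maximum principle. Comparing with constant boundary data and using (16), we get

$$
\Big\|\sum_{m\le n}S(n-m)K_0g_m\Big\|\le\|\Sigma_n1\|\max_{m\le n}|g_m|\le C\Big(\tau^2+\max_{m\le n}\|\eta_m\|\Big).
$$

The boundary value of this sum under $B$ is $g_n(1)$, which obeys the same final bound.

The sequence $(\tau\hat h_n)$ is negligible by (17). By (26) and summation by parts, the terms $\mathcal M(\tau\hat h_m)$ contribute $O(\tau^2)$ in total. The remaining terms are summed directly, using (10) and (20). With (27), we obtain

$$
\varepsilon_n\le C\Big(\tau^2+\max_{m\le n}\|\eta_m\|+\tau\sum_{m\le n}\varepsilon_m\Big)\le C\tau^2+C\tau\sum_{m\le n}\varepsilon_m .
$$

For small $\tau$, the term $m=n$ is absorbed on the left. Gronwall's lemma gives $\varepsilon_n\le C\tau^2$, and hence $\|e_{n+1}\|\le C\tau^2$. The cutoff is removed as before. ∎

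## 7. Proof of Theorem 3

Take $f=A^{-m}1$ and the stationary solution $u=-A^{-1}f$. Both are polynomials. Every reaction increment equals $\theta_j\tau f$, and $BD^lf=0$ for $l<m$.

By variation of constants, the uncorrected method has the error

$$
e_1=\tau\Psi(-\tau A)f,\qquad\Psi(z)=\Big\langle\sum_j\theta_je^{-(1-c_j)z}\Big\rangle-\frac{1-e^{-z}}z .
$$

Comparing the coefficients of $YX^i$ in (2) gives $\langle\sum_j\theta_j(1-c_j)^i\rangle=1/(i+1)$ for $i<k$. Thus $\Psi(z)=O(z^k)$ at zero. As $z\to+\infty$, $\Psi(z)$ equals $\langle\theta_s\rangle-1/z$ up to exponentially small terms, so $\Psi\not\equiv0$.

The function $\chi(z)=\Psi(z)/(-z)^m$ is therefore bounded, continuous and not identically zero on $[0,\infty)$. The sine series of the constant $1$ gives

$$
e_1(x)=\tau^{m+1}\,\frac4\pi\sum_{n\text{ odd}}\chi(\tau n^2)\frac{\sin nx}{n}.
$$

For $\lambda>0$, put $\Lambda v=\sqrt\tau\,\partial_x(e^{\lambda\tau A}v)(0)$. Odd periodic extension and the Gaussian heat kernel give $|\Lambda v|\le(\pi\lambda)^{-1/2}\|v\|$. By convergence of Riemann sums,

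$$
\tau^{-m-1}\Lambda e_1=\frac4\pi\sqrt\tau\sum_{n\text{ odd}}e^{-\lambda\tau n^2}\chi(\tau n^2)\ \longrightarrow\ \frac2\pi\int_0^\infty e^{-\lambda y^2}\chi(y^2)\,dy\qquad(\tau\to0).
$$

By uniqueness of the Laplace transform, the limit is nonzero for some $\lambda>0$. Hence $\|e_1\|\ge c\,\tau^{m+1}$ for all small $\tau$. ∎
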